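\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\title[A short proof of distality for sparse predicates]{A short proof of distality for Presburger arithmetic\\with a sparse predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Tong, as extended by Okura, that
$(\Z,<,+,R)$ is distal whenever $R\subseteq\N$ is sparse. Apart from basic
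model theory, it uses only quantifier elimination for Presburger arithmetic.
\end{abstract}
\maketitle

\section{Introduction}
Among the dividing lines of model theory, \textit{distality} was introduced by
Simon \cite{simon} to single out the NIP structures that show no stable
behaviour. Chernikov and Simon \cite{cs} characterised it by the existence of
\textit{strong honest definitions}, an abstract form of cell decomposition.
Through these, distal structures inherit much of the combinatorics of
semialgebraic sets, such as the strong Erd\H{o}s--Hajnal property
\cite{regularity}.

This paper concerns expansions of Presburger arithmetic by a predicate that is
\textit{sparse} in the sense of Semenov \cite{semenov}, such as the powers of
$2$, the Fibonacci numbers, or the factorials. We give a new proof of the
following result.

\begin{maintheorem*}[Theorem \ref{final}]
If $R\subseteq\N$ is sparse, or merely almost sparse, then $(\Z,<,+,R)$ is
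distal.
\end{maintheorem*}

Let us review the earlier work. Suppose first that $R$ is also
\textit{congruence-periodic}, meaning that its increasing enumeration is
eventually periodic modulo every positive integer. Under this assumption, Point
\cite{point} proved quantifier elimination in a natural language, Lambotte and
Point \cite{lp} proved NIP, and Tong \cite{tong} proved distality. Tong starts
from Semenov's existential normal form, reduces it through three families of
formulas, and builds strong honest definitions for the last family by induction.

Okura \cite{okura} removed the periodicity assumption, so the theorem as stated
above is his. He proves a general criterion for distality, related to one of
Hieronymi and Nell \cite{hn}. Applying it requires a back-and-forth description
of types, a separation of variables for all terms along indiscernible sequences,
and the distality of two auxiliary structures: Presburger arithmetic, and the
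order $R$ coloured by residues.

Of these ingredients we keep only the back-and-forth argument, which we prove in
full. The criterion and its other hypotheses are replaced by one observation
about the order, Proposition \ref{separation}. We use no normal forms, analysis
of terms, or indiscernible sequences, and we do not need to know beforehand that
any structure is distal or NIP. Unlike Tong's proof, ours obtains the strong
honest definitions by compactness and does not write them down.

\subsection*{Strategy of the proof and structure of the paper}
Suppose that $A$ and $C$ are definably closed, and that between any $u\in A$ and
any $c\in C$ lies some $e$ from a set $E\subseteq A\cap C$. There is no
cancellation in the sum
\[u-c=(u-e)+(e-c),\]
so $u-c$ has the same order of magnitude as an element of $A$ or of $C$. The
elements of the predicate near $|u-c|$ therefore lie in $A\cup C$ already. From
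this we deduce that the type of $A$ over $E$ determines its type over $C$.
Distality follows because a point has nearest neighbours in any finite set, and
these supply the elements $e$.

Section \ref{sectionprelim} gives the definitions and makes `order of magnitude'
precise. Section \ref{sectionreduction} contains the back-and-forth argument,
and Section \ref{sectionmain} carries out the plan above.

Several ingredients have precedents. Lemma \ref{blocks} and the back-and-forth
system are versions of those in \cite[\S\S3.1--3.2]{okura}, which build on
\cite{point}. Splitting a difference at a nearest parameter is the idea behind
\cite[Lemma~4.1 and Theorem~4.3]{tong}. Studying strong honest definitions in a
saturated structure with a predicate for the parameter set comes from \cite{cs}.
Patching automorphisms of a coloured order along convex pieces is folklore.

\section{Preliminaries and basic facts}\label{sectionprelim}

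\subsection{Distality}
We use the same definition as \cite{tong}. For its equivalence with the
definition by indiscernible sequences, which we shall not need, see
\cite[Theorem~21]{cs} and \cite[\S1.1]{acgz}.

\begin{defn}\label{distaldefn}
Let $M$ be a structure, $\phi(x;y)$ a formula, $a\in M^x$, and
$B\subseteq M^y$. A formula $\psi(x;y^{(1)},\dots,y^{(k)})$ \textit{settles}
$\phi$ at $(a,B)$ if
\begin{equation}\label{settles}\tag{$\ast$}
\exists \bar b\in B^k\,\Big(\psi(a;\bar b)\wedge\forall x\,\forall y\in B\,
\big(\psi(x;\bar b)\to(\phi(x;y)\leftrightarrow\phi(a;y))\big)\Big).
\end{equation}
It is a \textit{strong honest definition} for $\phi$ if it settles $\phi$ at
every $(a,B)$ with $2\leq|B|<\infty$. The structure $M$ is \textit{distal} if
every formula $\phi(x;y)$ has a strong honest definition.
\end{defn}

\subsection{Sparsity}
Let $R\subseteq\N$ be infinite, with successor function $\sigma:R\to R$. An
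\textit{operator} is a function $P=\sum_{i=0}^n p_i\sigma^i:R\to\Z$, where
$p_i\in\Z$ and $\sigma^0$ is the identity. Call $P$ \textit{null},
\textit{positive}, or \textit{negative} if, respectively, $Pz=0$, $Pz>0$, or
$Pz<0$ for cofinitely many $z\in R$.

\begin{defn}
The predicate $R$ is \textit{almost sparse} if
\begin{enumerate}
\item[(S1)] every operator is null, positive, or negative; and
\item[(S2)] for every positive operator $P$, there is $\Delta\in\N$ such that
$P\sigma^\Delta z>z$ for cofinitely many $z\in R$.
\end{enumerate}
It is \textit{sparse} if, moreover, null operators vanish on all of $R$ and the
inequality in (S2) can be arranged for all $z\in R$.
\end{defn}

\textbf{From now on, $R\subseteq\N$ is almost sparse.} Let
$\M\succ(\Z,<,+,R)$ be $\kappa$-saturated and strongly $\kappa$-homogeneous for
some $\kappa>2^{\aleph_0}$; \textit{small} means of size less than $\kappa$.
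Write $R^*$ for the interpretation of $R$ in $\M$. Types and definable closures
are computed in $\M$. The \textit{sign} of an element is $-1$, $0$, or $1$. Note
that a formula true of cofinitely many elements of $R$ is true of every element
of $R^*\setminus R$.

\subsection{Blocks}
Two elements of $R^*$ lie in the same \textit{block} if one is obtained from the
other by applying $\sigma$ finitely many times. The blocks are convex in $R^*$,
so they are linearly ordered. The least is $R$, and all others have order type
$\Z$.

For $x\in\M$, let $\lambda x$ be the largest element of $R^*$ that is at most
$|x|$, or $\min R$ if there is none. Let $[x]\subseteq R^*$ be the block
containing $\lambda x$; we call it the block of $x$. Clearly $|x|\leq|y|$
implies $[x]\leq[y]$. For example, if $R$ is the set of powers of $2$, then two
non-zero elements have the same block exactly when they have the same
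archimedean class.

Sparsity enters the proof through (S1) and the following lemma.

\begin{lemma}\label{blocks}
\leavevmode
\begin{enumerate}[(i)]
\item For $x,y\in\M$ we have $[x+y]\leq\max([x],[y])$, with equality if
$x,y\geq0$ or $x,y\leq0$.
\item A finite sum whose terms have pairwise distinct blocks has the sign of the
term with the largest block.
\item If $z\in R^*\setminus R$ and $P$ is a positive (respectively negative)
operator, then $Pz$ is positive (respectively negative) and $[Pz]=[z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We first show that $[2x]=[x]$. This is clear for $x\in\Z$. Otherwise, put
$z:=\sigma\lambda x>|x|$. By (S2) for the operator $\sigma-\sigma^0$, there is
$\Delta\in\N$ with
\[\sigma^{\Delta+1}z>\sigma^\Delta z+z\geq 2z>|2x|,\]
so $[x]\leq[2x]\leq[z]=[x]$. Now (i) follows from $|x+y|\leq2\max(|x|,|y|)$,
together with $|x+y|\geq\max(|x|,|y|)$ when $x,y\geq0$ or $x,y\leq0$.

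(ii) By (i), the sum of the other terms has a smaller block than that term, and
hence a smaller absolute value.

(iii) We may assume that $P$ is positive. Take $\Delta$ from (S2) and write
$z=\sigma^\Delta w$ with $w\in R^*\setminus R$. Then $Pz>w>0$, so
$[Pz]\geq[w]=[z]$. Since $Pz$ is a finite sum of terms $\pm\sigma^iz$, part (i)
gives $[Pz]\leq[z]$.
\end{proof}

\subsection{Presburger embeddings}
A map $f$ between subsets of $\M$ \textit{preserves residues} if
$f(x)-x\in m\M$ for all $x$ in its domain and all integers $m\geq1$. If $G$ is a
subgroup of $\M$ containing $\Z$, a \textit{Presburger embedding} of $G$ is a
homomorphism $G\to\M$ that fixes $1$ and preserves signs and residues.

By Presburger's theorem \cite[\S3.1]{marker}, $(\Z,<,+)$ eliminates quantifiers
once we add $0$, $1$, $-$, and predicates for divisibility by each $m\geq 1$.
Thus the Presburger embeddings of $G$ are exactly the maps $G\to\M$ that are
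elementary in $(\M,<,+)$. Saturation then gives the following.

\begin{fact}\label{presburger}
A Presburger embedding of $G$ extends to a Presburger embedding of any small
subgroup of $\M$ containing $G$.
\end{fact}

\section{Reduction to Presburger embeddings}\label{sectionreduction}
In this section we give a sufficient condition for a Presburger embedding to be
elementary in the full language.

\begin{defn}
A subgroup $G$ of $\M$ is \textit{closed} if it is small, contains $\Z$, and
satisfies $[x]\subseteq G$ for all $x\in G$. A \textit{symmetry} is an
increasing bijection $h:R^*\to R^*$ that preserves residues. Given a symmetry
$h$, an \textit{$h$-map} is a Presburger embedding of a closed subgroup $G$ that
agrees with $h$ on $G\cap R^*$.
\end{defn}

Every small definably closed set is a closed subgroup. A symmetry commutes with
$\sigma$, fixes $R$ pointwise, and permutes the blocks, preserving their order.

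\begin{prop}\label{elementary}
For every symmetry $h$, every $h$-map is elementary in $\M$.
\end{prop}
\begin{proof}
Let $f:G\to\M$ be an $h$-map.

\medskip
\noindent\textit{Step 1: $f$ is a partial isomorphism, and $f^{-1}$ is an
$h^{-1}$-map.} For all $x\in G$,
\begin{equation}\label{commute}\tag{$\dag$}
\lambda f(x)=h(\lambda x)=f(\lambda x).
\end{equation}
This is clear for $x\in\Z$. For other $x$, apply $f$ to
$\lambda x\leq|x|<\sigma\lambda x$, whose terms all lie in $G$, to get
$h(\lambda x)\leq|f(x)|<\sigma h(\lambda x)$.

Since $R^*$ is the set of fixed points of $\lambda$, (\ref{commute}) shows that
$x\in R^*$ if and only if $f(x)\in R^*$. It also shows that
$[f(x)]=h([x])=f([x])\subseteq f(G)$, so $f(G)$ is closed. Both assertions
follow.

\medskip
\noindent\textit{Step 2: if $N\prec\M$ is small and contains $G$, then $f$
extends to an $h$-map on $N$.} We claim that, for all $g\in G$, $n_i\in\Z$, and
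$w_i\in N\cap R^*$, the finite sums
\[s:=g+\sum_i n_iw_i\qquad\text{and}\qquad s':=f(g)+\sum_i n_ih(w_i)\]
have the same sign. Absorb into $g$ the terms with $w_i\in G$, which does not
change $s'$. Group the remaining terms by block, and let $z_j$ be the least
$w_i$ in the $j$th group. As $h$ commutes with $\sigma$, there are operators
$P_j$ with
\[s=g+\sum_j P_jz_j\qquad\text{and}\qquad s'=f(g)+\sum_j P_jh(z_j).\]
Since $z_j\notin G$ and $G$ is closed, the blocks $[g],[z_1],[z_2],\dots$ are
distinct, and $z_j,h(z_j)\notin R$. Terms with $P_j$ null vanish in both sums,
so we discard them. By (S1), Lemma \ref{blocks}(iii), and (\ref{commute}),
corresponding terms of $s$ and $s'$ have the same sign, and their blocks are
$[g],[z_j]$ and $h([g]),h([z_j])$ respectively. As $h$ preserves the order of
blocks, Lemma \ref{blocks}(ii) proves the claim.

In particular, $s=0$ implies $s'=0$. Hence $s\mapsto s'$ is a well-defined
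homomorphism on the group generated by $G\cup(N\cap R^*)$. It preserves signs by
the claim, and residues because $f$ and $h$ do. By Fact \ref{presburger}, it
extends to a Presburger embedding of $N$. This extension agrees with $h$ on
$N\cap R^*$, so it is an $h$-map.

\medskip
By Step 2, any element of $\M$ can be added to the domain of an $h$-map. By
Step 1, and Step 2 applied to $f^{-1}$ and $h^{-1}$, any element can be added to
its image. So the $h$-maps form a back-and-forth system of partial isomorphisms,
and are therefore elementary.
\end{proof}

\section{Main argument}\label{sectionmain}
We now prove the observation described in the introduction and deduce the main
theorem.

\begin{defn}
Let $A,C\subseteq\M$. A set $E\subseteq A\cap C$ \textit{separates} $A$ and $C$
if, for all $u\in A$ and $c\in C$, there is $e\in E$ with $u\leq e\leq c$ or
$c\leq e\leq u$.
\end{defn}

\begin{prop}\label{separation}
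Let $A,C\subseteq\M$ be small and definably closed, and suppose that $E$
separates them. Then $\tp(a/E)\vdash\tp(a/C)$ for every finite tuple $a$ from
$A$.
\end{prop}
\begin{proof}
Any realisation of $\tp(a/E)$ has the form $\alpha(a)$ for an automorphism
$\alpha$ of $\M$ fixing $E$ pointwise. By Proposition \ref{elementary}, it
suffices to find a symmetry $h$ and an $h$-map $f$ that is $\alpha$ on $A$ and
the identity on $C$.

Let $G$ be the group $\{u-c:u\in A,\ c\in C\}$. Given $u\in A$ and $c\in C$,
choose $e\in E$ between them. Then
\[u-c=(u-e)+(e-c)\qquad\text{and}\qquad\alpha(u)-c=\alpha(u-e)+(e-c),\]
where $u-e\in A$ and $e-c\in C$ are both non-negative or both non-positive. By
the first equation and Lemma \ref{blocks}(i), the block $[u-c]$ is either
$[u-e]\subseteq A$ or $[e-c]\subseteq C$. Hence $G$ is closed and
\[G\cap R^*\subseteq A\cup C.\]
Comparing the two equations, we see that $\alpha(u)-c$ has the same sign as
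$u-c$. Hence $f(u-c):=\alpha(u)-c$ is a well-defined, sign-preserving
homomorphism on $G$, equal to $\alpha$ on $A$ and to the identity on $C$. It
preserves residues because $\alpha$ does, so it is a Presburger embedding.

To define $h$, write $x\sim y$ if $x-e$ and $y-e$ have the same sign for every
$e\in E$. The $\sim$-classes are convex, and $\alpha$ maps each of them onto
itself. We therefore obtain a symmetry by setting, for $z\in R^*$,
\[h(z):=\begin{cases}
\alpha(z)&\text{if }z\sim u\text{ for some }u\in A,\\
z&\text{otherwise}.
\end{cases}\]
It agrees with $\alpha$ on $A\cap R^*$. It also fixes every $c\in C\cap R^*$: if
$c\sim u\in A$, then an element of $E$ between $u$ and $c$ must equal both, so
$\alpha(c)=c$. Thus $h$ agrees with $f$ on $G\cap R^*$, and $f$ is an $h$-map.
\end{proof}

\begin{theorem}\label{final}
For every almost sparse $R\subseteq\N$, the structure $(\Z,<,+,R)$ is distal.
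\end{theorem}
\begin{proof}
Suppose that $\phi(x;y)$ has no strong honest definition. List all formulas of
the form $\psi(x;y^{(1)},\dots,y^{(k)})$, for all $k$, as
$\psi_1,\psi_2,\dots$. As in \cite[Proposition~2.3]{tong}, combine the first $n$
of them into the formula
\[\bigvee_{i=1}^n\big(v_i=w_i\wedge\psi_i(x;\bar y_i)\big),\]
where the parameter variables $v_i,w_i,\bar y_i$ are pairwise disjoint and
$|v_i|=|w_i|=|y|$. When $|B|\geq2$, we can select any one disjunct by choosing
the $v_i,w_i$ in $B$, so this formula settles $\phi$ at $(a,B)$ whenever one of
$\psi_1,\dots,\psi_n$ does. As it is not a strong honest definition, there are
$a_n\in\Z^x$ and a finite $B_n\subseteq\Z^y$ with $|B_n|\geq 2$ such that none
of $\psi_1,\dots,\psi_n$ settles $\phi$ at $(a_n,B_n)$.

Let $(M,B,a)$ be a non-principal ultraproduct of the structures
$((\Z,<,+,R),B_n,a_n)$, with $B_n$ named by a new predicate. It is
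$\aleph_1$-saturated of size $2^{\aleph_0}$, and we may assume that $M\prec\M$.
Since (\ref{settles}) is first-order, \L o\'s's theorem shows that no formula
$\psi_i$ settles $\phi$ at $(a,B)$.

Take a countable $(A,B_0)\prec(M,B)$ containing $a$, and put $C:=\dcl(B)$ and
$E:=\dcl(B_0)\subseteq A\cap C$. (Here we identify a set of tuples with the set
of their coordinates.) We claim that $E$ separates $A$ and $C$. Let $u\in A$ and
$c\in C$, say with $u\leq c$; the other case is symmetric. There is a
$\emptyset$-definable function $t$ with $c\in t(B^k)$ for some $k$. The set
$t(B^k)$ is an ultraproduct of finite sets, so among its elements that are at
least $u$ there is a least one, $e$. Then $u\leq e\leq c$. As $e$ is definable
from $u$ in $(M,B)$, it lies in $A$, and so $e\in t(B_0^k)\subseteq E$ by
elementarity. This proves the claim.

Proposition \ref{separation} now gives $\tp(a/B_0)\vdash\tp(a/B)$. Thus the
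countable set of formulas
\[\tp(a/B_0)\cup\big\{\exists y\in B\ \neg(\phi(x;y)\leftrightarrow\phi(a;y))\big\}\]
is not realised in $(M,B)$. By $\aleph_1$-saturation, some finite subset is not
realised. So there are $i$ and a tuple $\bar b$ from $B_0$ such that
$\psi_i(x;\bar b)$ holds of $a$ and implies
$\phi(x;y)\leftrightarrow\phi(a;y)$ for all $y\in B$. Then $\psi_i$ settles
$\phi$ at $(a,B)$, a contradiction.
\end{proof}

\begin{remark}
The same proof shows that $(\Z,<,+,R)$ stays distal when arbitrary subsets of
$R$ are named. Since a formula mentions only finitely many of them, we may
assume that there are finitely many. We then require symmetries to preserve the
new predicates. The $h$-maps remain partial isomorphisms, and the map $h$ in
Proposition \ref{separation} remains a symmetry.
\end{remark}

\end{document}
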